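\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\rG}{r\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathbb Q}

\title{Short Faces and the Homology of the Genus One Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Morita obtained a sequence of cycles for the mapping class group from the abelianization of one of Kontsevich's Lie algebras. Conant expressed them as ribbon graph cocycles and proved that they are nonzero in $H_k(\mathbf M^k_1;\Q)_{\mathfrak S_k}$ for $k=5,9,13,\ldots$. We give a simpler proof of this nonvanishing. In positive genus, the ribbon graphs having a face with one or two sides can be discarded without changing homology. Once they are discarded, the single graph that supports the cocycle is itself a cycle.
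\end{abstract}

\section{Introduction}

Outside the stable range settled by Madsen and Weiss \cite{MadsenWeiss}, it is much easier to write down cycles for the mapping class group than to show that they do not bound. Morita \cite{Morita} produced a sequence of such cycles from Kontsevich's theorem \cite{Kon} on symplectic derivations. Conant \cite{Conant} identified them with cocycles $\Theta_k$ on the ribbon graph complex, each of which reads off the coefficient of one graph $X_k$. His main theorem says that they give nonzero classes in
$$H_k(\mathbf M^k_1;\Q)_{\mathfrak S_k},\qquad k\geq5,\quad k\equiv 1 \bmod 4.$$
Here $\mathbf M^m_g$ is the pure mapping class group of genus $g$ with $m$ punctures, and the subscript denotes coinvariants under renumbering the punctures. Conant detects $\Theta_k$ with a weighted sum of necklaces of planar binary trees, which he shows to be a cycle modulo graphs with cut vertices.

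The aim of this paper is to prove the same theorem without that construction. The graph $X_k$ divides a torus into a row of $k$ squares, and contracting any non-loop edge turns one square into a bigon. So $X_k$ is already a cycle modulo graphs having a face with at most two sides. We show that in positive genus these graphs span an acyclic subcomplex, and the theorem follows at once.

Much is known about genus one by other methods. Getzler \cite{Getzler} computed the equivariant Euler characteristics, and Chan, Galatius and Payne \cite{CGP} computed the top weight cohomology. Their tropical argument is the closest in outline to ours: collapsing a contractible locus, where marked points coincide, turns polygons into spheres. Merkulov and Willwacher \cite{MW} prove the nontriviality of related ``torus classes'' for a deformed ribbon graph differential. In the commutative graph complex it is known that, apart from small exceptions, one may discard graphs with cut vertices \cite{CGV}, with multiple edges \cite{WZ}, or with separating pairs of vertices \cite{Willwacher}. Our Proposition~\ref{acyclic} is a ribbon analogue of the multiple edge theorem of Willwacher and \v Zivkovi\'c. Its proof uses a device found in \cite{WZ,Willwacher}, a homotopy $h$ for which $dh+hd$ is a positive count plus lower order terms.

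Section~\ref{complex} recalls the ribbon graph complex and proves the acyclicity statement. Section~\ref{classes} defines $\Theta_k$ and proves the theorem, and Section~\ref{comparison} compares the argument with the original one. Since Proposition~\ref{acyclic} holds in every positive genus, it suggests a question.

\medskip
\noindent{\bf Question:} Are there classes in higher genus that are both represented and detected by a single ribbon graph in this way?

\section{The ribbon graph complex}\label{complex}

Our conventions agree with those of \cite{Conant}.

\begin{definition}\hspace{1em}
\begin{enumerate}
\item A \emph{ribbon graph} is a finite connected graph, with all valences at least $3$, together with a cyclic order of the half-edges at each vertex. It is the $1$-skeleton of a canonical cell decomposition of a closed oriented surface, whose $2$-cells we call \emph{faces}. A \emph{corner} is the sector between two consecutive half-edges at a vertex. The \emph{length} of a face is the number of corners it contains.
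\item An \emph{orientation} is given by numbering the vertices and directing the edges. Transposing two vertices or reversing one edge gives the opposite orientation.
\item The space $\rG^m_g$ is spanned over $\Q$ by isomorphism classes of oriented ribbon graphs of genus $g$ with $m$ faces, where opposite orientations give opposite vectors. It is finite dimensional, and the degree of a graph is its number of vertices. A graph is zero exactly when it has an orientation-reversing automorphism, and the other graphs, taken up to sign, form a basis.
\item For a non-loop edge $e$ of $G$, let $G/e$ be the ribbon graph obtained by contracting $e$. To orient it, arrange that $e$ runs from the first vertex to the second, put the merged vertex first, and keep the remaining data. The boundary operator is $dG=\sum_e G/e$, summed over non-loop edges.
\end{enumerate}
\end{definition}

The relation $d^2=0$ comes from the rule
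\begin{equation}\label{anti}
(G/e)/f=-(G/f)/e,
\end{equation}
valid whenever the contractions are defined. Indeed, if $e$ and $f$ are disjoint, the two orders of contraction list the two merged vertices in opposite orders. If they form a path $1\to2\to3$, one order needs no renumbering and the other needs a $3$-cycle and a transposition.

The only outside result we use is the following consequence of Penner's work \cite{Penner}, for which see \cite[Theorem 4]{CV}. It serves only to translate the conclusion into group homology.

\begin{theorem}\label{penner}
If $m\geq1$ and $2g+m\geq3$, then $H_j(\rG^m_g)\cong H^{4g+2m-4-j}(\mathbf M^m_g;\Q)_{\mathfrak S_m}$. In particular, by taking duals, $H^k(\rG^k_1)\cong H_k(\mathbf M^k_1;\Q)_{\mathfrak S_k}$.
\end{theorem}

\begin{definition}\hspace{1em}
\begin{enumerate}
\item A face is \emph{short} if its length is $1$ or $2$. Let $\B\subset\rG^m_g$ be the span of the graphs with at least one short face.
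\item We also use the version of $\rG^m_g$ in which the faces are numbered $1,\ldots,m$ and isomorphisms preserve the numbers. For nonempty $S\subset\{1,\ldots,m\}$, let $\B_S$ be the span of the numbered graphs in which every face in $S$ is short.
\end{enumerate}
\end{definition}

Contracting an edge preserves the set of faces, and shortens a face by one for each side of the edge that it borders. Hence $\B$ and $\B_S$ are subcomplexes.

\begin{lemma}\label{fans}
If $g\geq1$, each $\B_S$ is acyclic.
\end{lemma}

\begin{proof}
Color the faces in $S$ and their corners black, and the rest white. Call an edge \emph{white} if both of its sides are white. A \emph{fan} is a maximal run of consecutive black corners, together with the half-edges bounding them, at a vertex that has at least two white corners.

Every graph $G$ of $\B_S$ has a fan. If not, a vertex with a black corner has at most one white corner. It then meets no white edge, so its neighbors have black corners too. By connectivity, every vertex has at most one white corner. If $G$ has $V$ vertices and $E$ edges, counting corners gives $2E\leq V+2m$, because black faces are short. Then $2-2g=V-E+m\geq V/2>0$, a contradiction.

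Let $I$ be a fan at a vertex $v$. If only one half-edge at $v$ lies outside $I$, it is part of a white non-loop edge, which we call the \emph{stem} of $I$, and we put $h_IG=0$. Otherwise at least two lie outside $I$, and we form $h_IG$ by pulling $I$ away from $v$ on a new stem $s$, as in Figure~\ref{fanfig}. Orient it so that $(h_IG)/s=G$. The black faces keep their lengths, so $hG=\sum_I h_IG$ defines an operator on $\B_S$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[black!35] (0,0)--(55:1) arc (55:125:1)--cycle;
\foreach \t in {55,90,125} \draw[thick] (0,0)--(\t:1.1);
\foreach \t in {200,270,340} \draw[thick] (0,0)--(\t:.7);
\fill (0,0) circle (2pt);
\node at (0,-1.1) {$G$};
\draw[->] (1.5,.3)--(2.5,.3);
\begin{scope}[xshift=4cm]
\foreach \t in {200,270,340} \draw[thick] (0,0)--(\t:.7);
\draw[thick] (0,0)--node[right]{$s$}(0,.6);
\fill (0,0) circle (2pt);
\node at (0,-1.1) {$h_IG$};
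\begin{scope}[yshift=.6cm]
\fill[black!35] (0,0)--(55:1) arc (55:125:1)--cycle;
\foreach \t in {55,90,125} \draw[thick] (0,0)--(\t:1.1);
\fill (0,0) circle (2pt);
\end{scope}
\end{scope}
\end{tikzpicture}
\caption{Giving a fan a stem.}\label{fanfig}
\end{figure}

Let $d_0$ be the part of $d$ that contracts white edges. Such a contraction neither creates nor alters fans: it affects only white corners, and both endpoints and the merged vertex have at least two of these. So we can follow a fan $I$ through $d_0$, and we claim that
$$d_0h_IG+h_Id_0G=G.$$
If $I$ has a stem $s$, it keeps that stem when any other white edge is contracted, so the only term on the left is $h_I(G/s)=G$. If $I$ has no stem, it acquires none by contraction, since valences do not drop. Contracting the new stem of $h_IG$ gives $G$. The other white non-loop edges $f$ of $h_IG$ are exactly those of $G$, because no white edge has a half-edge in $I$. Their terms cancel, since $(h_IG)/f=-h_I(G/f)$ by \eqref{anti}. This proves the claim.

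Contracting a non-white edge lowers the number of black corners. Summing over the $N(G)\geq1$ fans of $G$, we obtain
$$(dh+hd)G=N(G)\,G+(\text{graphs with fewer black corners}).$$
Thus the chain map $dh+hd$ is triangular with nonzero diagonal, hence invertible. It also induces zero on homology, so the homology vanishes.
\end{proof}

\begin{prop}\label{acyclic}
If $g\geq1$, then $\B$ is acyclic.
\end{prop}

\begin{proof}
The $\B_S$ are spanned by subsets of one basis, so
$$(\B_{S_1}+\cdots+\B_{S_{r-1}})\cap\B_{S_r}=\B_{S_1\cup S_r}+\cdots+\B_{S_{r-1}\cup S_r}.$$
By Lemma~\ref{fans}, the Mayer--Vietoris sequence and induction on $r$, every sum $\B_{S_1}+\cdots+\B_{S_r}$ is acyclic. Finally, $\B$ is a retract of $\B_{\{1\}}+\cdots+\B_{\{m\}}$, by the chain maps that average over all numberings of the faces and forget the numbering.
\end{proof}

\section{Morita's unstable classes}\label{classes}

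Throughout this section, $k\geq5$ and $k\equiv1\bmod 4$.

\begin{definition}
Let $X_k\in\rG^k_1$ be the grid of unit squares on the torus $\mathbb R^2/(k\mathbb Z\times\mathbb Z)$, shown in Figure~\ref{Xk}. It consists of a circle of $k$ horizontal edges, crossed at each vertex by a vertical loop. Number the vertices from left to right, and direct the edges rightward and upward.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[dashed] (-.5,-.5) rectangle (4.5,.5);
\draw[thick] (-.5,0)--(4.5,0);
\foreach \x in {0,...,4} {\draw[thick] (\x,-.5)--(\x,.5); \fill (\x,0) circle (1.8pt);}
\begin{scope}[xshift=6.8cm]
\draw[dashed] (-.8,.5)--(1.8,.5) (-.8,-.5)--(1.8,-.5);
\draw[thick] (-.8,0) node[left]{$L$}--(1.8,0) node[right]{$R$};
\draw[thick] (0,0) to[out=90,in=210] (.5,.5);
\draw[thick] (.5,-.5) to[out=30,in=270] (1,0);
\fill (0,0) circle (1.8pt) node[below]{$u$};
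\fill (1,0) circle (1.8pt) node[above]{$w$};
\node at (.5,.14) {$a$};
\node[above] at (.5,.5) {$b$};
\node[below] at (.5,-.5) {$b$};
\end{scope}
\end{tikzpicture}
\caption{The graph $X_5$, and a splitting of one of its vertices. Opposite dashed sides are identified.}\label{Xk}
\end{figure}

The next two facts are due to Conant \cite{Conant}. We include proofs to keep the argument complete.

\begin{prop}
The graph $X_k$ is nonzero.
\end{prop}

\begin{proof}
An automorphism of a ribbon graph is determined by the image of one half-edge, and only $2k$ half-edges of $X_k$ lie on non-loop edges. So the $2k$ maps $(x,y)\mapsto\pm(x,y)+(j,0)$ are all the automorphisms. The unit translation reverses no edges and acts on the vertices by a $k$-cycle, which is even. The map $(x,y)\mapsto-(x,y)$ reverses $2k$ edges and transposes $(k-1)/2$ pairs of vertices, and both numbers are even. These two maps generate the group, so every automorphism preserves the orientation.
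\end{proof}

\begin{definition}
Let $\Theta_k\colon\rG^k_1\to\Q$ send a chain to the coefficient of $X_k$ in it.
\end{definition}

\begin{lemma}\label{cocycle}
We have $\Theta_k\circ d=0$.
\end{lemma}

\begin{proof}
We need only consider graphs $Y$ that contract to $\pm X_k$. At each vertex of $X_k$, the left and right half-edges $L,R$ alternate with the two ends of the loop. So $Y$ arises by splitting a vertex into trivalent vertices $u$ and $w$, each receiving one of $L,R$ and one end of the loop. Exactly two edges join $u$ to $w$. For either splitting, they can be named $a,b$ so that the cyclic orders are $(L,a,b)$ at $u$ and $(R,a,b)$ at $w$. Contracting any other edge leaves a trivalent vertex, so $\Theta_k(dY)=\Theta_k(Y/a+Y/b)$.

Number $u,w$ first and second, and direct $a,b$ from $u$ to $w$. The merged vertex has cyclic order $(L,b_{\rm in},R,b_{\rm out})$ in $Y/a$ and $(L,a_{\rm out},R,a_{\rm in})$ in $Y/b$. The two oriented graphs differ only in the direction of one loop, so $Y/a+Y/b=0$.
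\end{proof}

We can now prove Conant's theorem.

\begin{theorem}\label{main}
For every $k\geq5$ with $k\equiv1\bmod4$, the class of $\Theta_k$ is nonzero in
$$H^k(\rG^k_1)\cong H_k(\mathbf M^k_1;\Q)_{\mathfrak S_k}.$$
\end{theorem}

\begin{proof}
Each non-loop edge of $X_k$ is both the top and the bottom of a square face, so contracting it leaves a face of length $2$. Thus $dX_k$ is a cycle in $\B$. By Proposition~\ref{acyclic}, $dX_k=dW$ for some $W\in\B$ of degree $k$. Since $X_k$ has no short face, $\Theta_k(W)=0$. The cocycle $\Theta_k$ therefore takes the value $1$ on the cycle $X_k-W$, and is not a coboundary.
\end{proof}

\section{Comparison to Conant's proof}\label{comparison}

Both proofs pair $\Theta_k$ with a cycle modulo an acyclic subcomplex. In \cite{Conant} the subcomplex is spanned by graphs with cut vertices, and its acyclicity is deduced from \cite{CV}. The graph $X_k$ is not a cycle in that quotient. It has to be completed to one by summing over the cyclic compositions of $k$, with signs and symmetry factors, and inserting a sum of planar binary trees for each part. One then follows four kinds of edge through the boundary operator: interior edges, leaf edges and root edges of the trees, and edges of the necklace.

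Here Proposition~\ref{acyclic}, which is proved directly, takes the place of the cut vertex theorem. The construction of the cycle and the analysis of its boundary are replaced by the first sentence of the proof of Theorem~\ref{main}. Once $\Theta_k$ is known to be a well-defined cocycle, the only sign rule needed is \eqref{anti}.

The identification of $\Theta_k$ with Morita's Lie algebra cocycle is a separate result, proved in \cite[Section 4]{Conant}, and is not used above.

\end{document}
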